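# Holomorphic maps between configuration spaces of the plane and the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** For n ≥ 5 and arbitrary m, we classify the holomorphic maps from the space of n unordered points in ℂ or ℙ¹ to the space of m unordered points in ℂ or ℙ¹ whose moduli are not constant. We also prove the remaining case, n = 4, of Farb's conjecture on configuration spaces of the plane.

## 1. Introduction

Let X, Y ∈ {ℂ, ℙ¹}, and let Cⁿ(X) be the space of n-element subsets of X. A holomorphic map F: Cⁿ(X) → Cᵐ(Y) is *orbit-like* if its image lies in one orbit of Aut Y.

### Previous results

Lin's Tame Map and Cyclic Map Theorems [L] show that for n ≥ 5 every holomorphic self-map of Cⁿ(X) is orbit-like or *tame*. Tame means that F(Q) = Λ(Q)Q for a holomorphic Λ: Cⁿ(X) → Aut X. Lin expected every map Cⁿ(X) → Cᵐ(X) with m > n ≥ 5 to be orbit-like [L, §9].

For the plane, Chen and Salter [CS] proved this for m ≤ 2n. De Pool, Huxford, Minahan and Schillewaert [DHMS] proved it for all m. This established Farb's conjecture [F, Conjecture 2.1] except when n = 4. In that case the conjecture allows maps that factor through Ferrari's map R: C⁴(ℂ) → C³(ℂ),

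$$R\{x_1,x_2,x_3,x_4\}=\{x_1x_2+x_3x_4,\;x_1x_3+x_2x_4,\;x_1x_4+x_2x_3\}.$$

Huxford and Schillewaert [HS] proved the case n = 4 for m ≤ 4.

For the sphere, the best results I know are Lin's. They cover m ≤ n and give arithmetic restrictions on m when m > n.

### New results

**Theorem A.** *Let n ≥ 5, let m be arbitrary, and let F: Cⁿ(X) → Cᵐ(Y) be holomorphic and not orbit-like. Then there is a holomorphic Λ: Cⁿ(X) → Aut Y such that either*

1. *m = n, X ⊆ Y and F(Q) = Λ(Q)Q, or*
2. *m = n+1, X = ℂ, Y = ℙ¹ and F(Q) = Λ(Q)(Q ∪ {∞}).*

**Theorem B (Farb's conjecture for n = 4).** *Let F: C⁴(ℂ) → Cᵐ(ℂ) be holomorphic, with m ≥ 3. Either m = 4 and F is tame, or*

$$F(Q)=\Lambda(Q)\,G(R(Q))$$

*for holomorphic maps Λ: C⁴(ℂ) → Aut ℂ and G: C³(ℂ) → Cᵐ(ℂ).*

The new content of Theorem A is the target ℙ¹ with no restriction on m. The proof also recovers the holomorphic theorem of [DHMS] without using their classification of braid group homomorphisms. Theorem B is new for m ≥ 5.

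Neither theorem extends to n = 4 with Y = ℙ¹. Let N ≥ 3 be odd. Multiplication by N on the double cover of ℙ¹ branched over Q does not depend on which ramification point is the origin. It descends to a rational map L_Q of degree N² that fixes Q and has its critical values in Q. Thus Q ↦ Q ∪ L_Q⁻¹(∞) is a holomorphic map C⁴(ℂ) → C^{N²+4}(ℙ¹). It is finite-to-one on moduli, so it does not factor through R.

Both theorems come from a statement about families. Let S be a sphere with M ≥ 4 punctures. A *family* over a connected complex manifold B consists of a homomorphism ρ: π₁(B) → Mod(S) and an equivariant holomorphic map from the universal cover of B to the Teichmüller space 𝒯(S). It is *isotrivial* if that map is constant. Write R₀(Q) for R(Q) translated to have barycentre 0.

**Theorem C.** *Consider a non-isotrivial family over Cⁿ(ℂ), with monodromy ρ: Bₙ → Mod(S). Assume one of the following:*

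- *(a) n ≥ 8;*
- *(b) n ≥ 5, and ρ lifts to the spherical braid group π₁(C^M(ℙ¹));*
- *(c) n = 4, ρ(B₄) fixes a puncture ∞, and the family is non-isotrivial on some fibre of R₀.*

*Then M ∈ {n, n+1}, and ρ sends the standard generators to the positive half twists about a chain of arcs. The fibre over Q is isomorphic to ℙ¹∖Q or ℂ∖Q, respectively.*

### Method and credit

The analytic constraints (H1) and (H2) below were used for such problems in [CS, HS, DS]. The use of maximal reduction curves and exterior components follows [CKM, DHMS]. The additional tool is an Euler number attached to a relation among three monodromies. Holomorphicity gives its sign, a Milnor–Wood inequality bounds it, and rotation angles determine it modulo ℤ.

## 2. Rotation numbers on punctured spheres

### 2.1 Conventions

All surfaces are spheres with at least three punctures, which we call *ends*. Curves are essential simple closed curves up to isotopy, drawn as geodesics when necessary. Two curves *cross* if their intersection number is positive, and are *disjoint* otherwise. A *subsurface* is a component of the complement of a multicurve, regarded as a punctured sphere. See [FM] for background.

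Every finite subgroup of Mod(W) is realized by rotations of a round sphere. A nontrivial rotation has two fixed points, its *poles*, which need not be ends. In particular it fixes at most two ends. Hence a finite subgroup acts faithfully on every invariant subsurface.

A class h is *pseudo-periodic* if some positive power is a multitwist:

$$h^N=\prod_{\gamma\in A(h)}T_\gamma^{\,Nw_\gamma(h)},\qquad w_\gamma(h)\in\mathbb Q\setminus\{0\}.$$

Set w_γ(h) = 0 for γ ∉ A(h). Call h *positive* if all its weights are nonnegative; this includes periodic classes. We choose signs so that T_γ is the monodromy of one counterclockwise turn of the cluster enclosed by γ.

If two pseudo-periodic classes commute, each preserves the multicurve of the other, the multicurves are disjoint, and weights add under multiplication. The restriction of h to an invariant subsurface retains exactly those curves of A(h) that are essential there, with the same weights.

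### 2.2 The Euler number of a triple

Let p be an end of W, and let r be the number of other ends. The stabilizer of p is B_r/⟨T_∂⟩, where T_∂ is the full twist. A lift β of a pseudo-periodic class h satisfies

$$\beta^N=T_\partial^{\,N\tau(\beta)}\prod_\gamma T_\gamma^{\,Nw_\gamma(h)}.\tag{1}$$

The number τ(β) is the fractional Dehn twist coefficient. It is defined for all braids, is additive on commuting braids, and satisfies [Ma]

$$|\tau(\beta\beta')-\tau(\beta)-\tau(\beta')|\le 1.\tag{2}$$

Put rot_p(h) = τ(β) mod ℤ. For periodic h this is the rotation angle at p, measured in full turns. Its order is then the order of h, and the angles at the two poles are opposite.

A *triple* consists of pseudo-periodic classes h₁, h₂, h₃ whose product h₀ = h₁h₂h₃ is pseudo-periodic and commutes with each hᵢ. If they fix p, choose lifts βᵢ and put

$$\psi_p=\tau(\beta_1\beta_2\beta_3)-\sum_{i=1}^3\tau(\beta_i).$$

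This does not depend on the lifts, and

$$\psi_p\equiv \operatorname{rot}_p(h_0)-\sum_{i=1}^3\operatorname{rot}_p(h_i)\pmod{\mathbb Z}.\tag{3}$$

By (1), rot_p and ψ_p are unchanged on restricting to an invariant subsurface with end p.

Suppose h fixes a curve γ and each of its sides. Cutting along γ creates two ends γ⁺ and γ⁻. A representative of h fixing γ pointwise gives a braid on each side, and the coefficients of these two braids sum to w_γ(h). Therefore

$$w_\gamma(h)\equiv\operatorname{rot}_{\gamma^+}(h)+\operatorname{rot}_{\gamma^-}(h)\pmod{\mathbb Z}.\tag{4}$$

For a triple fixing γ and its sides, the same observation gives

$$\psi_{\gamma^+}+\psi_{\gamma^-}=w_\gamma(h_0)-\sum_{i=1}^3w_\gamma(h_i).\tag{5}$$

Call a triple *positive on W* if h₁, h₂, h₃ are positive on W and h₀ is periodic on W.

**Lemma 1.** *For a positive triple fixing p, we have 0 ≤ ψ_p ≤ 1. Moreover, ψ_p = 0 if and only if all the hᵢ are periodic.*

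*Proof.* Let |γ| count the ends on the side of γ away from p. Taking exponent sums in (1) gives

$$r(r-1)\psi_p=\sum_{i=1}^3\sum_\gamma|\gamma|(|\gamma|-1)\,w_\gamma(h_i).$$

This proves the lower bound and its equality case. Lifts of h₀ and h₃ commute, since their commutator is central with exponent sum zero. Hence ψ_p = τ(β₁β₂) − τ(β₁) − τ(β₂), and (2) applies. ∎

### 2.3 A commuting rotation

Let u ∈ Mod(W) have finite order g ≥ 2. Call a curve *u-axial* if u fixes it and each of its sides. For a positive class h commuting with u, let ℓ(h) be the total weight of its u-axial curves.

Realize u as a rotation. By Birman–Hilden theory [BH, MH], a class commuting with u has an equivariant representative, unique up to equivariant isotopy. It therefore acts on the surface W° obtained by also puncturing the poles, and on W°/u.

A curve in a u-invariant geodesic multicurve is of one of three kinds:

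- It is axial and separates the poles.
- It has a free orbit and bounds a disc containing neither pole.
- It passes through both poles, and g = 2.

In the last case the square of its twist becomes, on W°, the product of the twists about its two parallel copies. Each copy bounds a disc containing neither pole.

Thus a positive class commuting with u stays positive on W° and on W°/u. The curves separating the poles come exactly from its axial curves. Their weights are multiplied by g in the quotient.

**Lemma 2.** *Assume all classes below commute with u.*

*(i) If h₁, …, h_s are positive, their product is periodic, and every ℓ(hᵢ) is zero, then every hᵢ is periodic.*

*(ii) If a positive triple preserves each pole, then ℓ(h₁) + ℓ(h₂) + ℓ(h₃) ≤ 2/g. If a pole p is an end of W, then also ψ_p ≤ 1/g.*

*Proof.* Put the poles at p = ∞ and q = 0, and denote the other ends by y₁, …, y_r.

(i) The nowhere vanishing function ∏_{i≠j}(1 − yᵢ/yⱼ) is invariant under permutations and under y ↦ cy^{±1}. Its winding number is therefore a homomorphism to ℤ on the subgroup of Mod(W°) preserving {p, q}. It vanishes on periodic classes. On the twist about a disc containing j ≥ 2 ends and neither pole, its value is j(j−1) > 0. The claim follows.

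(ii) For an axial curve γ, let r_γ count the yᵢ on its q-side. Apply to (1) the homomorphism given by the total linking number with the strand q. This gives

$$\psi_p=\sum_{i=1}^3\ \sum_{\gamma\text{ axial}}\frac{r_\gamma}{r}\,w_\gamma(h_i).$$

The formula for ψ_q has r − r_γ in place of r_γ. Hence ψ_p + ψ_q = Σℓ(hᵢ). The same formulas on W°/u give Euler numbers gψ_p and gψ_q. Each is at most 1 by Lemma 1. ∎

## 3. The monodromy of a family

Assume the hypotheses of Theorem C.

For an arc a joining two of the n points in the plane, let σ_a be its half twist and put s_a = ρ(σ_a). Write a ⊥ b if a and b are disjoint, endpoints included. The group Bₙ acts transitively on ordered pairs of such arcs. For the standard arcs a₁, …, a_{n−1} we use numerical subscripts.

Let Δⱼ² be the full twist on the first j strands, and put

$$t=\rho(\Delta_3^2),\qquad z=\rho(\Delta_4^2),\qquad v=t^2z^{-1},\qquad s_3'=ts_3t^{-1}.$$

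Note that s₃′ = s_b for an arc b ⊥ a₁. The identity Δ²_{j+1} = Δⱼ² σⱼ⋯σ₁σ₁⋯σⱼ gives

$$s_1^2\cdot(s_2s_1^2s_2^{-1})\cdot s_2^2=t,\tag{I}$$

$$s_3'\cdot v\cdot s_3=s_1^2.\tag{II}$$

By (H2) below, both relations define triples.

### 3.1 Analytic input

The universal cover of Cⁿ(ℂ) is ℂ² × 𝒯_{0,n+1} [L, §3]. Since 𝒯(S) is a bounded domain, the family is given by a ρ-equivariant holomorphic map f: 𝒯_{0,n+1} → 𝒯(S). In particular ρ(Δₙ²) fixes a point of 𝒯(S), so it is periodic.

**(H1)** *The monodromy group of a non-isotrivial family over a connected smooth quasi-projective variety is infinite and preserves no nonempty multicurve.*

This is [DS, Theorem 1.2], extending [DW, Theorem 5.7], applied to finite covers of the base.

In case (c) we also apply it to a fibre of R₀; the fibres are smooth and connected, as checked in §6. The fundamental group of a fibre maps into the kernel of R_*: B₄ → B₃. This homomorphism sends σ₁, σ₃ to σ₁ and σ₂ to σ₂, and its kernel is [GL]

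$$K=\langle\sigma_1\sigma_3^{-1},\ \sigma_2\sigma_1\sigma_3^{-1}\sigma_2^{-1}\rangle.$$

So in case (c), ρ(K) is infinite and preserves no nonempty multicurve.

**(H2)** *Each ρ(Δⱼ²) is positive. Hence so is each s_a.*

Restrict the family to the small punctured disc ζ ↦ {ζ, 2ζ, …, jζ, j+1, …, n}. After a finite base change the punctures of the fibre can be labelled. Their cross-ratios are meromorphic at ζ = 0 by Picard's theorem, so the family has a stable limit. Its monodromy is the product of the twists about the vanishing curves, with exponents the vanishing orders of the node parameters. This proves (H2).

Write A_a = A(s_a).

**(H3)** *If |i−j| = 1 and γ ∈ Aᵢ, then*

$$w_\gamma(s_i^2)\sum_{\delta\in A_j}w_\delta(s_j^2)\,\iota(\gamma,\delta)^2\le4,$$

*where ι denotes intersection number.*

Choose N so that sᵢ^{2N} and sⱼ^{2N} are multitwists. Let ν be the operator norm of the matrix with entries (w_γ(sᵢ²)w_δ(sⱼ²))^{1/2} ι(γ,δ). By Thurston's construction [FM, §14.1], the largest stretch factor λ of a component of sᵢ^{2N}sⱼ^{−2N} satisfies λ + λ⁻¹ = 2 + N²ν². For σᵢ^{2N}σⱼ^{−2N} the corresponding value is 2 + 4N².

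The infimal Teichmüller translation distance of a class is the logarithm of its largest stretch factor [Be]. The map f does not increase Teichmüller distance, because that distance is the Kobayashi distance [Ro]. Thus ν ≤ 2, which implies (H3).

### 3.2 Cores

**Lemma 3.** *Suppose subsets X_a ⊆ A_a satisfy X_{βa} = ρ(β)X_a for all β ∈ Bₙ. If X₁ = X₃, then all X_a are empty.*

*Proof.* We have X_a = X_b whenever a ⊥ b. For n ≥ 5 this gives X₁ = ⋯ = X_{n−1}, a multicurve preserved by all generators. For n = 4, the first generator of K fixes a₁ and the second sends a₃ to a₁. Hence ρ(K) preserves X₁. In both cases (H1) applies. ∎

In cases (a) and (b), call a curve *balanced* if its two sides contain equally many ends. The *inside* of any other curve is the side with fewer ends. In case (c), the inside is always the side not containing ∞, and no curve is called balanced. The *size* of a curve is the number of ends inside it.

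Two disjoint balanced curves coincide, so Lemma 3 shows that A_a contains no balanced curve. Disjoint unbalanced curves have nested or disjoint insides. A multicurve without balanced curves therefore has a *core*, the complementary component lying outside all its curves.

Let Σ_a be the core of A_a. For a ⊥ b, let Σ_{ab} be the core of A_a ∪ A_b. The class s_a is periodic on Σ_a. Denote its order there by k; this does not depend on a.

**Lemma 4.** *If a ⊥ b, then s_a and s_b generate the same cyclic group of order k on Σ_{ab}.*

*Proof.* They commute and both have order k there. A finite abelian rotation group is cyclic or a Klein four-group V, so it suffices to exclude V.

In case (c), V cannot occur because it fixes no end. In case (a), the classes s₁, s₃, s₅, s₇ would give four distinct commuting involutions on the core of A₁ ∪ A₃ ∪ A₅ ∪ A₇. This is impossible in SO(3).

Consider case (b). Let Z ⊂ S² be the set of punctures, and let ℋ̃ be the double cover of Homeo⁺(S²) ≃ SO(3). The spherical braid group is π₀ of the preimage in ℋ̃ of Homeo⁺(S², Z). The central element −1 represents the full twist, which is nontrivial.

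Realize Σ_{ab} as the complement of a V-invariant collection of round discs, one for each end. Let H be the group of homeomorphisms agreeing with an element of V outside these discs. By the Alexander trick, V ⊂ H is a homotopy equivalence. So π₀ of the preimage of H in ℋ̃ is the quaternion group.

Represent s_a and s_b by elements f_a, f_b of H preserving Z. Their commutator is supported in the discs and is trivial in Mod(S). The product of the braid groups of these discs embeds in Mod(S). Hence the commutator is joined to the identity by a path in H preserving Z.

Lift this path to ℋ̃, starting at the commutator of lifts of f_a and f_b. Computing in the quaternion group shows that it ends at −1. So lifts of s_a and s_b to the spherical braid group do not commute, contradicting (b). ∎

It follows that **A_a is nonempty**. Otherwise, for n ≥ 5, Lemma 4 would make ρ(Bₙ) finite cyclic. For n = 4, s₁ and s₃ would lie in one finite cyclic group and have the same rotation number at ∞. Then s₁ = s₃ and ρ(K) = 1. Both conclusions contradict (H1).

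## 4. Existence of a fixed reduction curve

**Proposition 5.** *The class s_a fixes some curve of A_a.*

*Proof.* Suppose not. Then k ≥ 2, since s_a moves the boundary curves of Σ_a. We begin with three observations.

**(α)** *Let a ⊥ b, and let δ be disjoint from A_a ∪ A_b. If s_a fixes δ and its sides, then δ is essential in Σ_{ab}, and s_b fixes δ and its sides. In particular, s_a fixes no curve of A_a ∪ A_b.*

If δ were not essential in Σ_{ab}, it would equal or lie inside a boundary curve of Σ_{ab}. That boundary curve would be fixed by s_a, and hence by s_b by Lemma 4. It belongs to A_a or A_b, contrary to our assumption. The rest follows from Lemma 4.

**(β)** *Some curve δ ∈ A(t) is essential and s₁-axial in Σ₁.*

Apply Lemma 3 to the curves of largest size. Some largest curve of A₃ does not belong to A₁, so it is essential in Σ₁. Thus s₃ is not periodic on Σ₁.

Write the full twist on n−1 strands as the product of the standard pure braid generators, and double the first strand. This expresses Δₙ²σ₁^{2(n−3)} as a product of conjugates of σ₃² and Δ₃², with both types occurring and with conjugating elements that commute with σ₁. The image of this product is periodic on Σ₁. By (α), s₃ has no s₁-axial curves. If t had none, Lemma 2(i) would make s₃ periodic on Σ₁. This proves (β).

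**(γ)** *Suppose s₁ and s₂ fix a curve δ ∈ A(t) and its sides. Then δ cannot be bordered on both sides by ⟨s₁,s₂⟩-invariant subsurfaces on which s₁ and t are periodic.*

Otherwise the triple (I) has Euler number zero on both sides, by Lemma 1. Equation (5) gives w_δ(t) = 3w_δ(s₁²). The right side is zero, since s₁ fixes no curve of A₁. This contradicts δ ∈ A(t).

**The case n ≥ 5.** Take δ from (β). It is disjoint from A₁, A₂ and A₄, because t commutes with s₁, s₂ and s₄. Apply (α) to (a₁,a₄), and then to (a₄,a₂). We find that δ is essential in Σ₄, and that s₄ and s₂ fix it and its sides.

Consider the two components of S∖(A₄ ∪ A(t)) adjacent to δ. On each, s₄ has order k and the triple (I) is positive. By (α), the members of (I) have no s₄-axial curves. Lemma 2(i) makes s₁ periodic on both components, contradicting (γ).

**The case n = 4.** We need one more observation.

**(δ)** *Let j ∈ {3,4}. Suppose ρ(Bⱼ) preserves a subsurface P and an end p of P, and u = ρ(Δⱼ²) is periodic and nontrivial on P. Then s₁ is periodic on P.*

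The u-axial curves of s₁ in P are linearly ordered starting from p. So s₁ fixes each of them, and by assumption there are none. Since Δⱼ² is a product of conjugates of σ₁² in Bⱼ, Lemma 2(i) proves (δ).

Taking P = S and j = 4 shows that z = 1. Thus v = t². Put

$$\vartheta=\operatorname{rot}_\infty(s_a)\in\tfrac1k\mathbb Z/\mathbb Z,$$

which does not depend on a.

The triple (II) is positive on Σ₁ and commutes with s₁, and s₃ is not periodic there. Let ψ be its Euler number at ∞. Lemmas 1 and 2(ii), together with (3), give

$$0<\psi\le\frac1k,\qquad \psi\equiv-2\operatorname{rot}_\infty(t),\qquad \ell(t)\le\frac1k,\tag{6}$$

where ℓ refers to the rotation s₁ of Σ₁.

Since k ≥ 2, the class t is nontrivial on the core P₀ of A(t). By (δ), s₁ is periodic on P₀. The triple (I) therefore has Euler number zero at ∞, so rot_∞(t) = 6ϑ. Now (6) forces ψ = 1/k, and hence

$$-12\vartheta\equiv 1/k.\tag{7}$$

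Replace the curve δ from (β) by the outermost curve of A(t) enclosing it. This curve is still s₁-axial in Σ₁, and it bounds P₀. It is the only end of P₀ other than ∞ fixed by the nontrivial rotation s₁. Hence t fixes it, and it is the second pole of t on P₀. So s₂ fixes it too.

Let P₁ be the component of S∖A(t) just inside δ. Observations (γ) and (δ) show that t is trivial on P₁. The rotation angles of t at the two poles of P₀ are opposite, so (4) gives w_δ(t) ≡ −6ϑ. By (6), 0 < w_δ(t) ≤ 1/k. Consequently −6ϑ ≡ 1/k.

Together with (7), this gives 2/k ≡ 1/k mod ℤ, which is impossible for k ≥ 2. ∎

## 5. Proof of Theorem C

Let X_a consist of the curves of largest size among those curves of A_a that s_a fixes. It is nonempty by Proposition 5.

### Step 1. A chain of curves

*If a ⊥ b, every γ ∈ X_a bounds Σ_{ab} and is fixed by s_b.*

Indeed, the outermost curve of A_a ∪ A_b enclosing γ is fixed by s_a, and hence by s_b. It belongs to A_a or A_b, so maximality forces it to equal γ.

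Choose γ₁ ∈ X₁ and define γ_{i+1} = sᵢs_{i+1}γᵢ ∈ X_{i+1}. The sets X₁ and X₃ have equal cardinality and differ by Lemma 3. We can therefore choose γ₁ so that γ₃ ∉ X₁. Since s₁ fixes γ₃, this means γ₃ ∉ A₁. So γ₃ is essential in Σ₁.

We have sⱼγᵢ = γᵢ whenever |i−j| ≠ 1. Consequently α = s₁⋯s_{n−1} sends γᵢ to γ_{i+1} for i ≤ n−2. Also s₂γ₁ ≠ γ₁, by (H1).

### Step 2. Consecutive curves cross

By applying α, it suffices to treat γ₁ and γ₂.

Suppose first that k ≥ 2. The set X₁ ∪ X₃ consists of ends of Σ₁₃ fixed by a nontrivial rotation, so it has at most two elements. Thus each X_a is a singleton, and X_a ≠ X_b for a ⊥ b. In case (c), ∞ would be a third fixed end. So n ≥ 5.

The curves γ₁ and γ₂ are distinct, of equal size, essential in Σ₄, and fixed by s₄. If they were disjoint, s₄ would fix the three ends γ₁, γ₂, γ₄ of the core of A₄ ∪ {γ₁,γ₂}. This is impossible.

Now suppose that k = 1. By maximality, γ₁ does not lie strictly inside a boundary curve of Σ₂. Since s₂ moves γ₁ and is trivial on Σ₂, the curve γ₁ must cross the boundary of Σ₂.

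In the universal cover, choose a lift γ̃ of γ₁ that traverses a lift Σ̃ of Σ₂. Its endpoints lie in two disjoint open intervals of the circle at infinity, cut off by boundary geodesics of Σ̃. Let s̃ be the lift of s₂ that is the identity on Σ̃. It preserves both intervals.

A power of s̃ is a lift of a positive multitwist. That power moves every point of both intervals strictly in the same circular direction, since all its shears have the same sign. The same is therefore true of s̃. Hence the endpoints of γ̃ and s̃γ̃ are linked, and

$$\iota(\gamma_1,\gamma_2)=\iota(\gamma_1,s_2\gamma_1)>0.$$

### Step 3. We have k = 1, and w := w_{γ₁}(s₁²) is at least 1

By (II), v fixes γ₁. Let W⁺ and W⁻ be the components of S∖(A₁ ∪ A(z)) just outside and just inside γ₁. The triple (II) preserves both and is positive on both. Denote its Euler numbers at γ₁ by ψ⁺ and ψ⁻.

The connected union γ₁ ∪ γ₂ ∪ γ₃ misses A(z), and γ₃ is essential in Σ₁. Hence γ₃ is essential in W⁺. Lemma 1 gives ψ⁺ > 0 and ψ⁻ ≥ 0.

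Since γ₁ crosses γ₂, it belongs to neither A(t) nor A(z). Thus w_{γ₁}(v) = 0, and (5) gives

$$0<\psi^+\le w.\tag{8}$$

Let P be the subsurface filled by the ⟨s₁,s₂⟩-orbit of γ₁. It is connected: the group is generated by s₁, which fixes γ₁, and s₁s₂, which takes γ₁ to a curve crossing it. All curves in this orbit are disjoint from A(t), so t is periodic on P.

Let Γ ⊂ Mod(P) be generated by v if k = 1, and by v and s₄ if k ≥ 2. Recall from Step 2 that k ≥ 2 implies n ≥ 5. These generators commute with s₁ and s₂ and fix γ₁, so they fix every curve of the filling orbit. Hence Γ is finite. It preserves the two sides of γ₁, so it is cyclic, say of order g.

We have k | g. Indeed, if k ≥ 2 then P ⊆ Σ₄, so s₄ has order k on P.

On the outer side of γ₁, the rotation numbers of s₁, s₃ and s₃′ are multiples of 1/k, by Step 1 and Lemma 4. The rotation number of v is a multiple of 1/g, because v^g is trivial on P. Equations (3) and (8) give

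$$w\ge\psi^+\ge 1/g.\tag{9}$$

Suppose g ≥ 2. Apply Lemma 2(ii) on P to the triple (I) and a generator of Γ. The three members are squares of classes commuting with Γ, so they preserve each pole. Each has an axial curve of weight w, namely a translate of γ₁. Thus 3w ≤ 2/g, contradicting (9).

Therefore g = 1, k = 1 and w ≥ 1.

### Step 4. The monodromy is standard

Crossing curves on a sphere meet at least twice. By (H3), we conclude that w = 1, that ι(γᵢ,γ_{i+1}) = 2, and that γᵢ crosses no curve of A_{i±1} except γ_{i±1}.

Let Dᵢ be the inside of γᵢ. We claim that Dᵢ and Dⱼ are disjoint for |i−j| ≥ 2. By Step 1 they are disjoint or equal. We have γᵢ ≠ γ_{i+2} because γ₁ ≠ γ₃. For j ≥ i+3, the curve γ_{i+1} crosses γᵢ but not γⱼ. This proves the claim.

Step 1 and the equality in (H3) also give the following.

**(∗)** *The part of γ₁ ∪ ⋯ ∪ γ_{n−1} outside Dᵢ lies in the closure of Σᵢ, where sᵢ is trivial.*

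Consider the n bigons

$$E_1=D_1\setminus D_2,\qquad E_i=D_{i-1}\cap D_i\ \ (2\le i\le n-1),\qquad E_n=D_{n-1}\setminus D_{n-2}.$$

Regard them as punctured discs up to isotopy, and let |E| be the number of ends in E.

By (∗), s₂E₁ = E₁. Hence s₁E₁ = s₁s₂E₁ lies in both D₁ and D₂. It follows that

$$|E_1|\le|E_2|=|D_2\cap D_3|\le|D_2\setminus D_1|=|E_1|.$$

So equality holds throughout, and s₁E₁ = E₂. Applying α, we see that the three discs Dᵢ∖D_{i+1}, Dᵢ ∩ D_{i+1} and D_{i+1}∖Dᵢ are isotopic to Eᵢ, E_{i+1} and E_{i+2}. In particular αEⱼ = E_{j+1} for j < n.

Since w = 1 and k = 1, equation (4) shows that s₁² is trivial on the component of S∖A₁ just inside γ₁. The boundary of E₁ can be pushed into that component, so s₁²E₁ = E₁. Thus s₁ interchanges E₁ and E₂. Conjugating by α, each sᵢ interchanges Eᵢ and E_{i+1}. By (∗), it preserves the other Eⱼ.

The collection {Eⱼ} is therefore invariant, and (H1) forces |Eⱼ| = 1. The boundary of the disc ⋃Dᵢ is also invariant by (∗), so it is inessential. Hence M = n or n+1, and the chain fills S.

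Any curve of Aᵢ other than γᵢ would be disjoint from the entire chain. So Aᵢ = {γᵢ}. The class sᵢ is thus supported in the twice-punctured disc Dᵢ and has square T_{γᵢ}. It is the positive half twist, as asserted.

### Step 5. The family is standard

We can now label the punctures of the fibre over an ordered configuration (q₁, …, qₙ), equivariantly for the symmetric group. If M = n+1, put q_{n+1} = ∞.

Let χ′ be a cross-ratio of four punctures of the fibre, and let χ be the corresponding cross-ratio of the qᵢ. These are holomorphic functions on the ordered configuration space that omit 0 and 1. By Picard's theorem they are regular [L, §5]. Thus χ, χ′, 1−χ and 1−χ′ are constants times Laurent monomials in the differences qᵢ − qⱼ.

The exponents are winding numbers, so they are determined by the monodromy. Hence χ′ = cχ and 1−χ′ = c′(1−χ) for constants c and c′. As χ is nonconstant, c = c′ = 1. All cross-ratios agree, which completes the proof of Theorem C. ∎

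## 6. Proofs of Theorems A and B

### Proof of Theorem A

Restrict F to Cⁿ(ℂ) and consider the family Y∖F(Q). It is non-isotrivial, since F is not orbit-like. Its punctures define a map to C^M(ℙ¹), so Theorem C(b) applies.

If X = ℙ¹, the monodromy kills σ₁⋯σ²_{n−1}⋯σ₁. This braid acts nontrivially on ℂ∖Q, so M = n. If Y = ℂ, the monodromy fixes the puncture ∞, so M = n+1 and ∞ is the extra puncture. These restrictions leave exactly the cases in the statement.

By Step 5, a unique Möbius transformation carries the labelled source points to the labelled target points. When X = ℙ¹, the labelling extends over all ordered configurations, because the planar pure braid group surjects onto the spherical one. The equalities of cross-ratios then extend by continuity.

This transformation is holomorphic in the ordered configuration and invariant under relabelling, so it descends to Λ. When Y = ℂ it fixes ∞, and is therefore affine. ∎

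### The fibres of R₀

Let C₀³ be the space of centred triples. On ordered configurations, R₀: C⁴(ℂ) → C₀³ is given in linear coordinates by

$$U=(x_1-x_2)(x_3-x_4),\qquad V=(x_1-x_3)(x_2-x_4).$$

The quotient U/V is a cross-ratio, and scaling changes U while fixing U/V. Thus R₀ is a surjective submersion.

The ordered fibre through x consists of the images of x under those matrices in SL₂(ℂ) whose bottom row (c,d) satisfies ∏(cxᵢ+d) = 1. This plane curve has smooth projective closure, so it is connected. The matrices form an affine line bundle over it. Hence the ordered fibres are connected. Since S₄ → S₃ is onto, each fibre of R₀ is the image of an ordered fibre, and is connected too.

### Proof of Theorem B

If the family ℂ∖F(Q) is non-isotrivial on some fibre of R₀, Theorem C(c) applies. The argument for Theorem A then shows that m = 4 and F is tame.

Otherwise the affine class of F(Q) is constant on each fibre of R₀. After a holomorphic translation, F(Q) has barycentre zero and is the root set of

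$$x^m+\sum_{j\in J}c_j(Q)\,x^{m-j},$$

where no cⱼ vanishes identically. Let d = gcd J, and let ℂ\* act on coefficient vectors by λ∗c = (λ^{j/d}cⱼ). This multiplies the root set by a d-th root of λ.

We use the following observation. Suppose c and c′ are holomorphic maps from a connected manifold to ℂ^J∖{0}, pointwise in the same orbit, with no coordinate identically zero. Then c′ = λ∗c for a unique nowhere vanishing holomorphic function λ.

To see this, choose integers nⱼ with Σnⱼj/d = 1 and put λ = ∏(c′ⱼ/cⱼ)^{nⱼ}. This function is meromorphic and satisfies λ^{j/d} = c′ⱼ/cⱼ. Near any point, one of these quotients is holomorphic and nonzero, so λ is too.

Compose c with local sections of R₀. No coordinate becomes identically zero, since the zero set of cⱼ is a nowhere dense union of fibres. The observation therefore gives an 𝒪\*-valued cocycle on C₀³.

The space C₀³ is Stein and homotopy equivalent to the trefoil complement. Hence H¹(C₀³, 𝒪\*) = H²(C₀³, ℤ) = 0. After rescaling, the local coefficient vectors glue to a holomorphic map b on C₀³, and

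$$c=\mu*(b\circ R_0)$$

for a nowhere vanishing holomorphic function μ on C⁴(ℂ).

The discriminant generates H¹(C⁴(ℂ), ℤ), so μ = e^φ disc^l with φ holomorphic and l ∈ ℤ. Also disc(Q) = disc(R₀(Q)). Let G₀: C₀³ → Cᵐ(ℂ) be the map with coefficient vector disc^l ∗ b. Then

$$F(Q)=e^{\varphi(Q)/d}\,G_0(R_0(Q)).$$

Define G by first centring a triple and then applying G₀, and undo the initial translation of F. This gives the required factorization. ∎

### A consequence for hyperelliptic curves

Let ℋ_g be the moduli orbifold of hyperelliptic curves of genus g. The analogue of the next statement with a marked Weierstrass point is proved in [DHMS].

**Corollary.** *Let g ≥ 3 and h ≥ 2. If a holomorphic map of orbifolds ℋ_g → ℋ_h is nonconstant on coarse spaces, then h = g and it is the identity on coarse spaces.*

*Proof.* Precompose with the family y² = ∏_{q∈Q}(x−q) over C^{2g+2}(ℂ), and take the branch loci of the resulting genus h curves. Theorem C(a) gives 2h+2 ∈ {2g+2, 2g+3}. Hence h = g, and the branch locus is Möbius equivalent to Q. ∎
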